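\documentclass{amsart}
\usepackage{amsmath,amssymb,tikz}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\DeclareMathOperator{\SP}{Sp}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\IO}{IO}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\sym}{Sym}
\newcommand{\grp}{\SL_3(\Z)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title[The Lie Lie algebra in rank three and higher]{The abelianization of the $\mathsf{Lie}$ Lie algebra in rank three and higher}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The abelianization of Kontsevich's Lie algebra of positive degree symplectic derivations of the free Lie algebra is graded by degree and by rank. We determine its rank $3$ part in every odd degree, giving a closed formula for the multiplicity of each irreducible $\SP$-representation. In every rank $r\geq4$ we show that a representation $[\lambda]_{\SP}$ with at most $r$ rows occurs as soon as $\lambda_1-\lambda_r$ is large, and we determine its multiplicity up to a factor bounded in terms of $r$.
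\end{abstract}

\maketitle

\section{Introduction}
Let $\mathsf A=\bigoplus \mathsf A_d$ be the stable abelianization of the Lie algebra $\mathfrak h^+$ of positive degree symplectic derivations of the free Lie algebra \cite{K}. Write $[\lambda]_{\SP}$ for the irreducible symplectic representation with partition $\lambda$. Let $f_n$ be the integer nearest to $(n^3+12n)/144$ if $n$ is even, and to $(n^3-3n)/144$ if $n$ is odd.

\begin{theorem}\label{thm:rank3}
Let $\lambda=[a,b,c]$ be a partition of an odd number. The multiplicity of $[\lambda]_{\SP}$ in $\mathsf A_{|\lambda|+4}$ is exactly
$$f_{a-c+2}-f_{a-b+1}-f_{b-c+1}+\eta_{a-b,\,b-c},$$
where $\eta_{3,2}=\eta_{4,1}=1$, $\eta_{2,0}=-1$, and $\eta_{p,q}=0$ for all other pairs.
\end{theorem}

More generally, let $m_r(\lambda)$ be the multiplicity of $[\lambda]_{\SP}$ in $\mathsf A_{|\lambda|+2r-2}$. These summands make up the \emph{rank $r$} part $\mathsf A^r$, so Theorem~\ref{thm:rank3} is about rank $3$. For $r\geq2$, a partition with more than $r$ rows does not occur in $\mathsf A^r$. For the other partitions, let $\Psi_\lambda$ be the irreducible $\GL_r$-module of highest weight $\lambda$.

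\begin{theorem}\label{thm:higher}
Let $r\geq4$. There is a constant $C_r$ such that, as $\lambda_1-\lambda_r\to\infty$,
$$\frac{1-o(1)}{72\cdot2^{r-4}(r-4)!}\,\dim\Psi_\lambda\ \leq\ m_r(\lambda)\ \leq\ C_r\dim\Psi_\lambda .$$
In particular $[\lambda]_{\SP}$ occurs in $\mathsf A^r$ for every $\lambda$ with at most $r$ rows and $\lambda_1-\lambda_r$ sufficiently large.
\end{theorem}

The abelianization is a source of homology classes for $\Out(F_r)$, and in degrees above $1$ it is a quotient of the Johnson cokernel. Its rank $1$ part is detected by Morita's trace \cite{Morita}. Conant, Kassabov and Vogtmann \cite{CKV1,CKV2} expressed the rank $2$ part in terms of modular forms.

The closest earlier work is Conant's paper \cite{Conant}. For \emph{even} $|\lambda|$ he showed that $m_3(\lambda)$ is a twisted Betti number of $\GL_3(\Z)$, and deduced a lower bound that grows linearly in $a-c$. By the calculation of Bajpai, Harder, Horozov and Moya Giusti \cite{BHHM}, that bound is exact when $a-b\neq b-c$. For odd $|\lambda|$ Conant gave computer calculations up to $|\lambda|=7$ and asked for an explanation of the classes he found. Theorem~\ref{thm:rank3} shows that the odd multiplicities are asymptotic to $\frac1{24}\dim\Psi_\lambda$, which is cubic in $\lambda$. The only rank $3$ multiplicities now left open are those with $|\lambda|$ even and $a-b=b-c$. They involve the cuspidal cohomology of $\grp$, about which we prove nothing new. In higher rank, finitely many cases have been settled by computer \cite{Bartholdi,BW,GVW}. Our proof of Theorem~\ref{thm:higher} does not give an explicit threshold for $\lambda_1-\lambda_r$.

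\subsection{Twisted homology of $\Out(F_r)$}
Both theorems are proved by studying $H_{2r-3}(\Out(F_r);\Psi_\lambda)$, whose dimension is $m_r(\lambda)$.

In rank $3$ we place this group in a Gysin sequence for $\GL_2(\Z)\subset\grp$ (Theorem~\ref{thm:gysin}). The sequence shows that most odd degree classes come from rank $2$. The terms $\eta_{3,2}$ and $\eta_{4,1}$ appear because there are no cusp forms of weight $6$, $8$ or $10$. To construct the sequence we compare Outer space with Soul\'e's complex through the Jacobian map. This way of studying $\IO_3=\ker(\Out(F_3)\to\GL_3(\Z))$ is due to Baker \cite{Baker}. We also rely on the theorem of Bestvina, Bux and Margalit \cite{BBM} that $\IO_3$ has cohomological dimension $2$.

For $r\geq5$ we assemble a cycle from a rank $2$ piece, in the sense of \cite{CHKV}, and subtract two different null-homologies of it. Theorem~\ref{thm:higher} is an analogue of the theorem of Gaboriau and No\^us \cite{GN} that the top $\ell^2$-Betti number of $\Out(F_r)$ is positive. Their proof also starts from a rank $2$ free factor. For the largely conjectural relation between $\ell^2$-Betti numbers and large highest weights, see \cite{GS}.

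\subsection{The groups $\Gamma_{n,s}$}
Let $\Gamma_{n,s}$ be the group of homotopy classes of self-equivalences of a rank $n$ graph, relative to $s$ leaves. Its virtual cohomological dimension is $2n-3+s$. For $n\geq2$, the irreducible $\Sigma_s$-module whose diagram is conjugate to $\lambda$ has multiplicity $m_n(\lambda)$ in $H^{2n-3+s}(\Gamma_{n,s};\C)$ \cite{CKV1,CHKV}. So Theorem~\ref{thm:rank3} determines $H^{s+3}(\Gamma_{3,s};\C)$ for all odd $s$, and Theorem~\ref{thm:higher} applies to the top cohomology of $\Gamma_{n,s}$ for every $n\geq4$.

\section{Definitions}
\subsection{The $\mathsf{Lie}$ Lie algebra}
All coefficients are complex. For a symplectic vector space $V$, let $\mathfrak h^+(V)$ consist of the positive degree derivations of the free Lie algebra on $V$ that kill the symplectic element. In each degree, the decomposition of its abelianization is independent of $V$ once $\dim V$ is large. This defines $\mathsf A$. Put $H=H_1(F_r;\C)$, and let $\Psi_\lambda=\mathbb S_\lambda(H)$ be the value of the Schur functor on $H$.

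\begin{theorem}[Conant--Kassabov--Vogtmann \cite{CKV1,CKV2}]\label{thm:ckv}
For $r\geq2$,
$$m_r(\lambda)=\dim H^{2r-3}(\Out(F_r);\Psi_\lambda^*)=\dim H_{2r-3}(\Out(F_r);\Psi_\lambda).$$
\end{theorem}

\subsection{Forested graphs}
The spine $\mathcal K_r$ of Outer space is a contractible cube complex of dimension $2r-3$, on which $\Out(F_r)$ acts properly and cocompactly \cite{CuV,HV}. It has a $k$-cube $(G,\Phi)$ for each marked graph $G$ with all valences at least $3$ and each forest $\Phi\subset G$ with $k$ edges. The facets of this cube are $(G,\Phi-e)$ and $(G/e,\Phi/e)$ for $e\in\Phi$. The graphs without separating edges span a contractible subcomplex, the \emph{reduced spine}. The kernel $\IO_r$ of $\Out(F_r)\to\GL_r(\Z)$ is torsion-free, so it acts freely.

Suppose a group $\Gamma$ acts properly and cocompactly on a contractible complex. The norm map identifies the chains that compute $H_*(\Gamma;M)$ with the $\Gamma$-invariant locally finite $M$-valued chains. We write $z(c)\in M$ for the coefficient of such a chain $z$ on an oriented cell $c$. We also write $\chi(\Gamma;M)=\sum(-1)^j\dim H_j(\Gamma;M)$, and $\chi(\Gamma)$ for the orbifold Euler characteristic.

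\subsection{Splittings}\label{sec:splittings}
A set of edges of a marked graph defines a free splitting $\cS$ of $F_r$, whose vertex groups are carried by the components of the complement. We only use splittings in which no edge separates, one vertex has group $F_n$ and valence $s$, and any other vertex is trivalent with trivial group.

Let $\Gamma_\cS$ be the subgroup of the stabilizer of $\cS$ that acts trivially on its underlying graph. Let $\mathcal K_\cS\subset\mathcal K_r$ be the union of the cubes $(G,\Phi)$ in which $\cS$ is defined by edges outside $\Phi$. Cutting these edges identifies $\Gamma_\cS$ with $\Gamma_{n,s}$. It also identifies $\mathcal K_\cS$ with the spine for graphs of rank $n$ with $s$ legs, which is contractible of dimension $2n-3+s$ \cite{Hatcher,CHKV}.

The group $\Gamma_{1,s}$ contains $\Z^{s-1}$ with index $2$. For $n\geq2$ there is an extension
\begin{equation}\label{eq:ext}
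1\to F_n^s\to\Gamma_{n,s}\to\Out(F_n)\to1,
\end{equation}
and a subgroup $\Aut(F_n)\subset\Gamma_{n,s}$ that acts diagonally on $F_n^s$. An element $x$ of the $i$th factor $F_n$ drags the $i$th leg around $x$. It acts on $H$ by $v\mapsto v+\xi_i(v)[x]$, where $\xi_i\neq0$ counts signed passages through that leg. These transvections commute with one another.

\section{Cohomology of $\grp$}
Let $r=3$ and $\Lambda=H_1(F_3;\Z)$, with basis $e_1,e_2,e_3$. Let $W_{u,v}$ be the quotient of $\sym^uH\otimes\sym^vH^*$ by the multiples of $\omega=\sum e_ie_i^*$. It is irreducible, and $\Psi_{[a,b,c]}\cong W_{a-b,b-c}$ as an $\SL_3$-module. For a module $W$, let $t_k$ be the trace on $W$ of a rotation of $\R^3$ through $2\pi/k$. Let $s_k$ be the dimension of the space of cusp forms of weight $k$ for $\SL_2(\Z)$.

\begin{theorem}[see \cite{BHHM,Horozov}]\label{thm:sl3}
Let $W$ be a finite dimensional algebraic $\SL_3$-module. Then $H_1(\grp;W)=0$ and
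$$\chi(\grp;W)=-\tfrac16t_2+\tfrac12t_3+\tfrac12t_4+\tfrac16t_6 .$$
If $u+v$ is odd and $uv\neq0$, then $\dim H^2(\grp;W_{u,v})=s_{u+v+3}$.
\end{theorem}

A \emph{decomposition} is a pair $d=\pm(z,\zeta)$ with $z\in\Lambda$, $\zeta\in\Lambda^*$ and $\zeta(z)=1$. The group $\grp$ permutes the decompositions transitively. The stabilizer of $d_0=\pm(e_3,e_3^*)$ is
$$L=\{\operatorname{diag}(g,\det g)\mid g\in\GL_2(\Z)\},$$
and we write $\det$ for the character $\det g$ of $L$.

Let $X$ be the cone of positive definite forms on $\Lambda\otimes\R$, and let $X_d$ consist of the forms for which $z\perp\ker\zeta$. The $X_d$ form a locally finite family of submanifolds of codimension $2$, and $L$ acts on the coorientation of $X_{d_0}$ by $\det$. So if $L$ acts on $w\in W$ by $\det$, then $\sum_{g\in\grp/L}gX_{d_0}\otimes gw$ is an invariant cooriented cycle. Intersection with it defines a class
$$\kappa(W,w)\in H^2(\grp;W),$$
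which is natural in the pair $(W,w)$.

By the branching rule, the $\SL_2$-invariants of $W_{u,v}$ are spanned by $e_3^u(e_3^*)^v$. The group $L$ acts on this vector by $\det^{u+v}$. For $u+v$ odd, let $\kappa_{u,v}$ be the resulting class.

\begin{proposition}\label{prop:kappa}
Let $u+v$ be odd. Then $\kappa_{u,v}\neq0$ if and only if $uv=0$ or $s_{u+v+3}>0$.
\end{proposition}
\begin{proof}
Necessity follows from Theorem~\ref{thm:sl3}. For sufficiency we may assume $u<v$, because inverse transpose exchanges $\kappa_{u,v}$ and $\pm\kappa_{v,u}$. Put $W=W_{u,v}$ and $k=u+v+3$. We restrict the class to the group $P=\Z^2\rtimes\SL_2(\Z)$ of matrices with last row $(0,0,1)$.

Let $\Pi=\R e_1+\R e_2$. View the upper half plane $\mathbb H$ as the space of positive forms of determinant $1$ on $\Pi$. Choose a smooth $\SL_2(\Z)$-invariant function $T$ on $\mathbb H$ such that $\Pi$ is spanned by its lattice vectors of squared $\tau$-length less than $T(\tau)$. Define a $P$-equivariant map $j\colon\mathbb H\times(e_3+\Pi)\to X$ as follows: the form $j(\tau,o)$ restricts to $\tau$ on $\Pi$, makes $o$ orthogonal to $\Pi$, and gives $o$ squared length $T(\tau)$.

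If $j(\tau,o)\in X_d$, then the reflection $y\mapsto y-2\zeta(y)z$ is an isometry of $\Lambda$. By the choice of $T$ it preserves $\Pi$. Hence either $\ker\zeta=\Pi$ or $z\in\Pi$. Each alternative is a single $P$-orbit, represented by $d_0$ and by $\pm(e_2,e_2^*)$ respectively. The map $j$ is transverse to the corresponding $X_d$, and their preimages are
$$Z_1=\mathbb H\times\{e_3\},\qquad Z_2=i\R_{>0}\times(e_3+\R e_1).$$
The coefficient on $Z_2$ is $\pm w'$, where $w'=e_2^u(e_2^*)^v$. It suffices to find an invariant closed $W^*$-valued $2$-form, compactly supported modulo $P$, with nonzero integral over the image of this cycle in the quotient by $P$.

Let $\mathfrak u=\langle E_{13},E_{23}\rangle$. By Kostant's theorem, $H^1(\mathfrak u;W^*)\cong\C[x,y]_{k-2}$ as an $\SL_2$-module. Choose an equivariant lift $\iota\colon\C[x,y]_{k-2}\to Z^1(\mathfrak u;W^*)$. A cocycle $c$ defines a closed $1$-form on $e_3+\Pi\cong\mathfrak u_\R$, equivariant for translations, whose value at $E$ is $E'\mapsto\exp(E)c(E')$. Let $\alpha$ be an invariant closed $\C[x,y]_{k-2}$-valued $1$-form on $\mathbb H$, compactly supported modulo $\SL_2(\Z)$. Applying $\iota$ to the values of $\alpha$ gives a $2$-form of the required kind, of bidegree $(1,1)$ for the product. It vanishes on $Z_1$. Since $E_{13}w'=0$, its integral over the image of $Z_2$ is a nonzero constant times
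$$\ell\Big(\int_0^{i\infty}\alpha\Big),\qquad\text{where }\ell(h)=\langle\iota(h)(E_{13}),w'\rangle .$$

The functional $\ell$ is the class of $E_{13}\otimes w'$ in $H_1(\mathfrak u;W)$. If it were zero, some $w''\in W$ would satisfy $E_{23}w''=w'$ and $E_{13}w''=0$. We could take $w''$ to have weight $-1$ for $E_{11}-E_{33}$. But $E_{13}$ is injective on that weight space, so $\ell\neq0$. The weight of $E_{13}\otimes w'$ for $E_{11}-E_{22}$ is $v+1-u$. Therefore $\ell$ is a nonzero multiple of the coefficient of $x^uy^{v+1}$ or of $x^{v+1}y^u$.

Under the identification of $H^1_c$ with modular symbols \cite{AS}, the integrals $\int_0^{i\infty}\alpha$ are exactly the period polynomials of weight $k$. If $u=0$, use the period polynomial $x^{k-2}-y^{k-2}$. If $s_k>0$, use the period polynomial of a cuspidal eigenform $g$. Its two relevant coefficients are nonzero multiples of $L(g,v+2)$, by the functional equation. As $v+2>(k+1)/2$, Deligne's bound makes the Euler product converge absolutely at $v+2$. So this value is not zero.
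\end{proof}

\begin{corollary}\label{cor:kappa}
Let $p+q$ be odd and $w=e_3^2\otimes e_3^q(e_3^*)^p$. Then $\kappa(\sym^2H\otimes W_{q,p},w)=0$ if and only if $(p,q)$ is $(3,2)$ or $(4,1)$.
\end{corollary}
\begin{proof}
The module $\sym^{q+2}H\otimes\sym^pH^*$ is generated by $e_3^{q+2}(e_3^*)^p$, because the complex pairs $(z,\zeta)$ with $\zeta(z)\neq0$ are dense. It is the direct sum of modules $W_{q+2-i,p-i}$, with highest weight vectors $h_i=\omega^ie_1^{q+2-i}(e_3^*)^{p-i}$.

Let $\partial_a=\partial/\partial e_a$. The operator $\sum e_ae_b\otimes\partial_a\partial_b$ maps this module equivariantly to $\sym^2H\otimes W_{q,p}$, and takes the generator to a nonzero multiple of $w$. It kills $h_i$ for $i\geq3$. It does not kill $h_i$ for $i\leq2$, since $\partial_1^{2-i}\partial_2^ih_i$ is a nonzero monomial. So $w$ generates a direct summand $\bigoplus_{i\leq\min(2,p)}W_{q+2-i,p-i}$. Our class therefore vanishes exactly when all of the corresponding $\kappa_{q+2-i,p-i}$ do.

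If $p\leq2$ or $q=0$, one of these classes has an index equal to $0$, so it is nonzero. Otherwise they all vanish exactly when $s_{p+q+1}=s_{p+q+3}=s_{p+q+5}=0$. This means $p+q\leq5$.
\end{proof}

\section{Rank 3}
\subsection{A Gysin sequence}
Put $S=\sym^2H^*$. The following theorem is proved in Section~\ref{sec:proof}.

\begin{theorem}\label{thm:gysin}
Let $M$ be a $\C[\GL_3(\Z)]$-module on which $-I$ acts by $-1$. There is a long exact sequence
\begin{multline*}
\cdots\to H_{j+1}(\Out(F_3);M)\to H_j(\grp;S\otimes M)\\
\xrightarrow{\gamma_j}H_{j-2}(L;M\otimes\det)\to H_j(\Out(F_3);M)\to\cdots
\end{multline*}
If $M$ is finite dimensional and $L$ acts on $\mu\in M^*$ by $\det$, then $\mu\circ\gamma_2$ is evaluation of the class $\pm\kappa(S^*\otimes M^*,e_3^2\otimes\mu)$.
\end{theorem}

Take $M=\Psi_{[a,b,c]}$ with $a+b+c$ odd. By the branching rule,
$$\dim H_1(L;M\otimes\det)=\sum_{a\geq i\geq b\geq j\geq c}m_2([i,j]).$$
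Thus the sequence maps rank $2$ classes to rank $3$ classes, with kernel and cokernel controlled by the homology of $\grp$.

\subsection{Computations}
\begin{proof}[Proof of Theorem~\ref{thm:rank3}]
Let $M=\Psi_\lambda$, $p=a-b$, $q=b-c$, and $h_j=\dim H_j(\Out(F_3);M)$. We must find $h_3$.

Theorem~\ref{thm:gysin} gives $h_0=0$ and $h_1=\dim(S\otimes M)_{\grp}$. So $h_1$ is $1$ if $(p,q)=(2,0)$ and $0$ otherwise. Since $H_1(\grp;S\otimes M)=0$, we have $h_2=\dim\operatorname{coker}\gamma_2$. The target of $\gamma_2$ is zero if $p+q$ is even. If $p+q$ is odd, its dual is spanned by $e_3^q(e_3^*)^p\in W_{q,p}\cong M^*$. By Corollary~\ref{cor:kappa}, $h_2$ is $1$ for $(p,q)=(3,2),(4,1)$ and $0$ otherwise. Hence $h_2-h_1=\eta_{p,q}$, and the exact sequence yields
$$h_3-\eta_{p,q}=\chi(\grp;S\otimes M)-\chi(L;M\otimes\det).$$

From now on $t_k$ denotes the trace on $M$. The rotations of orders $2,3,4,6$ have traces $2,0,0,2$ on $S$. So the first Euler characteristic is $(t_6-t_2)/3$. The group $L$ is the amalgam of dihedral groups of orders $8$ and $12$ over one of order $4$. So the second is
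$$\frac{t_1-3t_2+2t_4}8+\frac{t_1-5t_2+2t_3+2t_6}{12}-\frac{t_1-t_2}4 .$$
Therefore
\begin{equation}\label{eq:traces}
h_3-\eta_{p,q}=\frac{t_1}{24}+\frac{5t_2}{24}-\frac{t_3}6-\frac{t_4}4+\frac{t_6}6 .
\end{equation}

Weyl's character formula says that $t_k=u_k(p+q+2)-u_k(p+1)-u_k(q+1)$, where
$$u_1(n)=\frac{n^3}6,\qquad u_2(n)=\frac{(-1)^nn}4,\qquad u_k(n)=\frac{-\sin n\theta}{(2-2\cos\theta)\sin\theta}$$
for $k\geq3$ and $\theta=2\pi/k$. Linear functions of $n$ cancel from such an expression. So \eqref{eq:traces} equals $F(p+q+2)-F(p+1)-F(q+1)$, where
$$F(n)=\Big(\frac{u_1(n)}{24}+\frac{5u_2(n)}{24}+\frac n{32}\Big)-\frac{u_3(n)}6-\frac{u_4(n)}4+\frac{u_6(n)}6 .$$
We have $F(1)=0$. The case $q=0$ of \eqref{eq:traces} then shows inductively that $F(n)$ is an integer for all $n\geq1$. The bracket is $(n^3+12n)/144$ for even $n$ and $(n^3-3n)/144$ for odd $n$. The remaining terms have total size at most $\frac1{18}+\frac18+\frac16<\frac12$. Thus $F(n)=f_n$.
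\end{proof}

\section{Proof of Theorem~\ref{thm:gysin}}\label{sec:proof}
Let $Y$ be the quotient of the reduced spine by $\IO_3$. It is a $3$-dimensional classifying space for $\IO_3$. Its cubes are pairs $(G,\Phi)$ in which $G$ is marked only by an isomorphism $H_1(G;\Z)\cong\Lambda$. The \emph{odd part} of a module, denoted by a superscript $-$, is the $(-1)$-eigenspace of $-I$. Then $H_*(\Out(F_3);M)$ is the homology of $C_*(Y)^-\otimes_{\grp}M$.

\subsection{Voronoi cells}
An edge of $G$ defines a covector in $\Lambda^*$, up to sign, which gives the coefficient of that edge in a cycle. Let $\sigma(G)$ be the set of these covectors. We call such a set a \emph{cell}. There are eight graphs and five types of cell.
\begin{center}
\begin{tabular}{|c|l|p{6.3cm}|}
\hline
type&cell&graphs\\ \hline
(1)&$\{\xi,\eta,\zeta\}$&rose; bigon with a loop at each vertex\\ \hline
(2)&$\{\xi,\eta,\xi+\eta,\zeta\}$&theta graph with a loop attached at a vertex, or in the middle of an edge\\ \hline
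(3)&$\{\xi_1,\xi_2,\xi_3,\xi_4\}$&four parallel edges\\ \hline
(4)&$\{\xi_1,\xi_2,\xi_3,\xi_4,\xi_1+\xi_2\}$&triangle with two sides doubled; square with two opposite sides doubled\\ \hline
(5)&six covectors&the complete graph $K_4$\\ \hline
\end{tabular}
\end{center}
Here $\xi,\eta,\zeta$ and $\xi_1,\xi_2,\xi_3$ are bases of $\Lambda^*$, and $\sum\xi_i=0$. A cell of type (1) is called a \emph{frame}.

The open cones spanned by the sets $\{\xi^2\mid\xi\in\sigma\}$ form the Voronoi decomposition of $X$. The dual complex $\cX$, which is Soul\'e's complex \cite{Soule}, is an equivariant deformation retract of $X$. It has a cell $\sigma^*$ of dimension $6-|\sigma|$ for each $\sigma$. An equivariant family of vector spaces $Q_\sigma$, with compatible maps $Q_\sigma\to Q_{\sigma'}$ for $\sigma\subset\sigma'$, has a cellular chain complex $C_*(\cX;Q)$.

Say that a decomposition $d=\pm(z,\zeta)$ \emph{belongs to} $\sigma$ if $\zeta\in\sigma$ and $\sigma\cap z^\perp$ spans $z^\perp\subset H^*$. Say that $d$ \emph{splits} $\sigma$ if $\sigma\subset\{\zeta\}\cup z^\perp$. Then $X_d$ is the union of the cones of the cells that $d$ splits. Put
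$$S_\sigma=\{h\in S\mid h(z)=0\text{ whenever }\pm(z,\zeta)\text{ splits }\sigma\}.$$
This space has dimension $3$ in type (1), dimension $5$ in type (2), and equals $S$ otherwise.

\subsection{Generators and relations}
Let $R_\sigma$ be the direct sum of the planes $\zeta\otimes z^\perp$ over the decompositions belonging to $\sigma$. Write $[\zeta,z;\eta]$ for the element $\zeta\otimes\eta$ of such a summand. Let $D_\sigma$ have one generator for each frame $\{\xi,\eta,\zeta\}\subset\sigma$ with a distinguished member $\xi$. If $x,y,z$ is the dual basis, map this generator to
\begin{equation}\label{eq:rel}
[\zeta,z;\eta]-[\eta,y;\zeta]\in R_\sigma .
\end{equation}
Let $Q_\sigma$ be the cokernel of $D_\sigma\to R_\sigma$. The rule $[\zeta,z;\eta]\mapsto\zeta\eta$ defines a map $Q_\sigma\to S_\sigma$.

\begin{lemma}\label{lem:algebra}
The kernel of $D_\sigma\to R_\sigma$ has dimension $6$ in type (5) and is zero in the other types. The map $C_*(\cX;Q)\to C_*(\cX;S_\bullet)$ is a quasi-isomorphism.
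\end{lemma}
\begin{proof}
\emph{Type (1).} The three relations are independent, and $Q_\sigma\cong\langle\xi\eta,\xi\zeta,\eta\zeta\rangle=S_\sigma$.

\emph{Type (2).} There are three frames and seven decompositions. Two of the three decompositions of each frame belong to no other frame in $\sigma$. Projecting to their summands shows that the nine relations are independent. So $\dim Q_\sigma=5$. The image of $Q_\sigma$ contains $\xi\eta$, $\xi(\xi+\eta)$, $\eta(\xi+\eta)$, $\xi\zeta$ and $\eta\zeta$. Hence $Q_\sigma\cong S_\sigma$.

\emph{Type (3).} No two of the four frames share a decomposition. So the relations are independent, and $Q_\sigma$ has a basis of twelve elements $(ij;k)=(ji;k)$. Here $(ij;k)$ comes from the frame $\{\xi_i,\xi_j,\xi_k\}$ and maps to $\xi_i\xi_j$. These six products are a basis of $S$. Thus $Q_\sigma\to S$ is onto, and its kernel has a basis of six elements $n_{ij}=(ij;k)-(ij;l)$, where $\{i,j,k,l\}=\{1,2,3,4\}$.

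\emph{Type (4).} Adding $\theta=\xi_1+\xi_2$ to a cell of type (3) creates four frames $\{\theta,\xi_i,\xi_k\}$, where $\{i,j\}=\{1,2\}$ and $\{k,l\}=\{3,4\}$. Each frame brings one new decomposition, whose covector is $\theta$. Two of its relations eliminate the two new generators. The third reads $(ik;l)=(ik;j)$. So the relations are again independent, $Q_\sigma\to S$ is onto, and its kernel has basis $n_{12},n_{34}$.

\emph{Type (5).} Orient the edges of $K_4$. The frames are the complements of the $16$ maximal trees. A decomposition is an edge $\zeta$ together with one of the four simple cycles $z$ through it. Thus $\dim D_\sigma=\dim R_\sigma=48$.

Fix edges $\zeta\neq\eta$. Two cycles $z$ contain $\zeta$ but not $\eta$, and two cycles $y$ contain $\eta$ but not $\zeta$. The remaining four edges contain a cycle of length at least $3$, and each edge of that cycle completes $\eta,\zeta$ to a frame. So at least three of the four pairs $(y,z)$ occur in a relation \eqref{eq:rel}. Hence, in $Q_\sigma$, the symbol $[\zeta,z;\eta]$ is independent of $z$ and symmetric in $\zeta$ and $\eta$.

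For fixed $\zeta$, the linear relations among the other five covectors are spanned by the relations at the two vertices not on $\zeta$. Each of these involves only covectors in $z^\perp$, for a triangle $z$ through $\zeta$. So the symbols satisfy them too. It follows that $Q_\sigma$ is a quotient of
$$(\C^\sigma\otimes H^*)/\langle\zeta\otimes\eta-\eta\otimes\zeta\mid\zeta,\eta\in\sigma\rangle\cong\sym^2H^* .$$
Since $Q_\sigma$ maps onto $S$, we get $Q_\sigma\cong S$. The kernel of $D_\sigma\to R_\sigma$ then has dimension $6$.

We have shown that $Q_\sigma\to S_\sigma$ is always onto, and that its kernel $T_\sigma$ vanishes outside types (3) and (4). A cell of type (4) contains exactly one cell $\tau$ of type (3), and $\tau$ lies in exactly three cells $\sigma$ of type (4). The bases found above show that $T_\tau\to\bigoplus_\sigma T_\sigma$ is an isomorphism. So $C_*(\cX;T)$ is acyclic.
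\end{proof}

\subsection{Local homology}
Let $Y_\sigma\subset Y$ be the subcomplex of cubes $(G,\Phi)$ with $\sigma(G)\subset\sigma$.

\begin{lemma}\label{lem:local}
We have $H_j(Y_\sigma)^-=0$ for $j\neq1$. There are isomorphisms $H_1(Y_\sigma)^-\cong Q_\sigma$ compatible with inclusions of cells and with the action of $\grp$.
\end{lemma}
\begin{proof}
Let $Y'_\sigma\subset Y_\sigma$ be the subcomplex of graphs that have a loop. It is covered by subcomplexes $Y_{\sigma,d}$, one for each $d=\pm(z,\zeta)$ belonging to $\sigma$, in which some loop has class $z$ and covector $\zeta$.

Deleting this loop leaves a graph of rank $2$ with a base point. If $\sigma\cap z^\perp$ has two elements, that graph is a fixed rose, and the position of the base point identifies $Y_{\sigma,d}$ with the rose. If $\sigma\cap z^\perp$ has three elements, $Y_{\sigma,d}$ is the union of the mapping cylinders of the three collapses of a theta graph onto a rose. In both cases $Y_{\sigma,d}$ is homotopy equivalent to a connected graph with first homology $\ker\zeta$. We identify $\ker\zeta$ with $\zeta\otimes z^\perp$ by $x\mapsto\zeta\otimes\det(z,x,\cdot)$.

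Two of these subcomplexes meet exactly when their decompositions $\pm(z,\zeta)$ and $\pm(y,\eta)$ belong to a common frame in $\sigma$. Let $x,y,z$ be its dual basis, with determinant $1$. The intersection is a circle, which records the relative position of the two loops on the cycle $x$. It represents $x$ in one subcomplex and $-x$ in the other. These classes are $[\zeta,z;\eta]$ and $[\eta,y;\zeta]$. A nonempty triple intersection is a point, and there are no higher intersections.

The element $-I$ preserves each of these spaces, acting by $1$ on $H_0$ and by $-1$ on $H_1$. The Mayer--Vietoris spectral sequence therefore gives
$$H_1(Y'_\sigma)^-=Q_\sigma,\qquad H_2(Y'_\sigma)^-=\ker(D_\sigma\to R_\sigma),$$
and the odd part vanishes in all other degrees.

Now filter $C_*(Y_\sigma,Y'_\sigma)$ by the number of vertices of $G$. The cubes with a given $G$ form the augmented chain complex of the simplicial complex of forests of $G$. This is a matroid complex, so its homology $N_G$ lies in the top degree. The stabilizers in $\GL_3(\Z)$ of cells of types (3), (4), (5) have orders $48$, $16$, $48$. Dividing by $|\Aut G|$ counts the marked copies of $G$ over a given cell.

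Over a cell of type (3) there is one marked graph. On it $-I$ acts by reversing every edge, so $N_G^-=0$.

Over a cell of type (4) there are one square and two triangles. In each case $N_G$ has dimension $4$. A basis is given by the four cycles of maximal length, each regarded as a simplex whose boundary lies in the complex of forests. The element $-I$ exchanges the two triangles. On the square it transposes the two single edges and preserves the others, so it acts on $N_G$ by $-1$. Collapsing the single edges of the square gives the two triangles and carries basis to basis. Hence these contributions cancel in the odd part.

Over a cell of type (5) there are two marked graphs, exchanged by $-I$, and $\dim N_{K_4}=16-15+6-1=6$.

Thus $H_*(Y_\sigma,Y'_\sigma)^-=0$ in types (1)--(4), and Lemma~\ref{lem:algebra} finishes these cases. In type (5) the relative homology is $\C^6$ in degree $3$. So $H_1(Y_\sigma)^-=Q_\sigma$, and there is an exact sequence
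$$0\to H_3(Y_\sigma)^-\to\C^6\to H_2(Y'_\sigma)^-\to H_2(Y_\sigma)^-\to0 .$$
Since $Y$ is $3$-dimensional, $H_3(Y_\sigma)$ embeds in $H_3(Y)=H_3(\IO_3)$, which is zero by \cite{BBM}. By Lemma~\ref{lem:algebra}, $\dim H_2(Y'_\sigma)^-=6$. Hence $H_2(Y_\sigma)^-=0$.
\end{proof}

\subsection{The exact sequence}
For each $G$, the dual cells $\sigma^*$ with $\sigma\supset\sigma(G)$ make up a closed ball. So the double complex $C_*(\cX;C_*(Y_\bullet)^-)$ is a resolution of $C_*(Y)^-$. By Lemmas~\ref{lem:local} and~\ref{lem:algebra}, $C_*(Y)^-$ is equivariantly quasi-isomorphic to $C_{*-1}(\cX;S_\bullet)$.

Evaluating quadratic forms at the vectors $z$ gives a short exact sequence
$$0\to C_*(\cX;S_\bullet)\to C_*(\cX)\otimes S\to\bigoplus_dC^d_*\to0 .$$
Here $C_*^d$ is the quotient of $C_*(\cX)$ by the cells $\sigma^*$ for which $d$ does not split $\sigma$. It computes $H_*(X,X-X_d)$, which is the coorientation line of $X_d$ placed in degree $2$. So the last complex has homology $\operatorname{Ind}_L^{\grp}\det$, concentrated in degree $2$.

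All the chain modules are sums of modules induced from finite subgroups, hence projective. Tensoring with $M$ over $\grp$ and applying Shapiro's lemma gives the long exact sequence. Finally, a $2$-cell $\sigma^*$ meets $X_d$ exactly when $d$ splits $\sigma$, and then with intersection number $\pm1$. This gives the description of $\gamma_2$. \qed

\section{Rank 4 and higher}
Fix $r\geq4$, put $M=\Psi_\lambda$, and let $\lambda_1-\lambda_r\to\infty$. The upper bound in Theorem~\ref{thm:higher} holds with $C_r$ equal to the number of orbits of top cubes of $\mathcal K_r$. It remains to prove the lower bound.

\subsection{Small spaces}
Call a vector space depending on $\lambda$ \emph{small} if its dimension is $o(\dim M)$.

\begin{lemma}\label{lem:char}
A non-scalar element of $U(r)$ has trace $o(\dim M)$ on $M$. If $t\neq1$ is a transvection, the kernels of $t\pm1$ on $M$ are small.
\end{lemma}
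\begin{proof}
The first statement is classical. A convolution power of the invariant measure on a noncentral conjugacy class of $SU(r)$ is absolutely continuous \cite{Ragozin}, so the Riemann--Lebesgue lemma applies.

The operator $t+1$ is invertible. The dimension of $\ker(t-1)$ is the number of irreducible summands of $M$ under a root subgroup $\SL_2$. This is the total multiplicity of the weights $0$ and $1$, namely
$$\frac1{2\pi}\int_0^{2\pi}(1+e^{-i\theta})\operatorname{tr}\big(\operatorname{diag}(e^{i\theta},e^{-i\theta},1,\dots,1)\mid M\big)\,d\theta .$$
By dominated convergence it is $o(\dim M)$.
\end{proof}

\begin{lemma}\label{lem:small}
Let $\Gamma_\cS\cong\Gamma_{n,s}$ be as in Section~\ref{sec:splittings}. Then $H_j(\Gamma_\cS;M)$ is small for all $j$ if $n=1$, for $j\leq s$ if $n=2$, and for $j\leq s+1$ if $n=3$.
\end{lemma}
\begin{proof}
Suppose an endomorphism of a chain group has small kernel and takes cycles to boundaries. Then the homology in that degree is small. Let $t_i$ be the transvection that drags the $i$th leg around the first generator of $F_n$. For $n=1$, apply this remark to the group $\Z^{s-1}$ and the endomorphism $t_1-1$.

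Let $n\geq2$, and let $R$ be the commutative group ring of the image of $F_n^s$ in $\GL_r(\Z)$. The homology $H_*(F_n^s;M)$ is computed by the tensor product over $R$ of $M$ and $s$ complexes $R^n\to R$. On the $i$th complex, $t_i-1$ is homotopic to a chain map that vanishes in degree $0$. So $\prod(t_i-1)$ annihilates $H_j(F_n^s;M)$ for $j<s$, and these groups are small.

Put $N=H_s(F_n^s;M)\subset M\otimes(\C^n)^{\otimes s}$. By the spectral sequence of \eqref{eq:ext}, it suffices to show that $H_0(\Out(F_n);N)$ is small, and that $H_1(\Out(F_n);N)$ is small when $n=3$.

Let $\phi$ be a Nielsen automorphism, $x_i\mapsto x_ix_j$ or $x_i\mapsto x_jx_i$. All of these are conjugate in $\Aut(F_n)$. One of the first kind has a unitriangular Fox Jacobian. It therefore acts on $M\otimes(\C^n)^{\otimes s}$ by a block triangular matrix whose diagonal blocks are given by a nontrivial transvection. Hence $\phi-1$ has small kernel and cokernel on $N$ and on $N^*$. This settles $H_0$.

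For $H_1$ we use the standard argument with commuting generators. The dual space $H^1(\Out(F_3);N^*)$ embeds in $H^1$ of the index $2$ subgroup of $\Aut(F_3)$ generated by the twelve Nielsen automorphisms. Their commutation graph is connected. Indeed, $x_i\mapsto x_ix_j$ commutes with both left multiplications of $x_i$, and with both multiplications of the third generator by $x_j$. Fix one of them, $\phi_0$. On a subspace of small codimension in $H^1$, classes can be represented by crossed homomorphisms $c$ with $c(\phi_0)=0$. If $\phi$ and $\psi$ commute, then $(\phi-1)c(\psi)=(\psi-1)c(\phi)$. So if the values $c(\phi)$ range over a small space, the values $c(\psi)$ do too. By connectedness, the space of these $c$ is small.
\end{proof}

\subsection{Rank 4}
Put $\epsilon=(-1)^{|\lambda|}$ and $h_j=\dim H_j(\Out(F_4);M)$. The free splittings of $F_4$ with one vertex are the simplices of a $3$-dimensional complex, the complex of sphere systems with connected complement. It is $2$-connected \cite{Hatcher}. So its equivariant homology maps onto $H_j(\Out(F_4);M)$ for $j\leq3$.

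There is one orbit of $i$-simplices for each $i$. For $i\leq2$ the stabilizer contains $\Gamma_{3-i,2i+2}$ with finite index, and Lemma~\ref{lem:small} shows that its contribution in total degree at most $3$ is small. For $i=3$ the stabilizer is the symmetry group of the rose, of order $384$. Its element $-I$ preserves the orientation of the simplex. By Lemma~\ref{lem:char},
$$h_1+h_3\leq\Big(\frac{1+\epsilon}{384}+o(1)\Big)\dim M .$$

Brown's formula \cite{Brown,Horozov} expresses $\chi(\Out(F_4);M)$ as $\sum\chi(C(g))\operatorname{tr}(g\mid M)$. The sum runs over conjugacy classes of elements of finite order, and $C(g)$ is the centralizer. By Lemma~\ref{lem:char}, only the elements that map to $\pm I$ affect the leading term. Over $I$ there is only the identity, and $\chi(\Out(F_4))=-161/5760$ \cite{SV}.

An element $g$ of finite order over $-I$ is an involution. Let $E\subset\Aut(F_4)$ be the preimage of $\langle g\rangle$. It contains $F_4$ with index $2$ and has finite abelianization. So it is the fundamental group of a tree of groups of order at most $2$. Its Euler characteristic is $-3/2$, so $E$ is a free product of five copies of $\Z/2$. The only torsion-free subgroup of index $2$ in $E$ is $F_4$. Hence all such $g$ are conjugate, and $C(g)\cong\Aut(E)/F_4$. By \cite{JMM}, $\chi(\Aut E)=\chi(E)^4/5!$, which gives $\chi(C(g))=-81/5760$. Therefore
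$$h_5\geq-\chi(\Out(F_4);M)-h_1-h_3\geq\Big(\frac{161+81\epsilon}{5760}-\frac{1+\epsilon}{384}-o(1)\Big)\dim M .$$
The constant is $1/72$ for $\epsilon=-1$ and is larger for $\epsilon=1$. This proves Theorem~\ref{thm:higher} for $r=4$.

\subsection{Rank at least 5}
Let $\cS$ be a splitting with one vertex of rank $2$ and one trivial vertex, joined by three edges $b_1,b_2,b_3$, and with $r-4$ loops at the first vertex. Then $\Gamma=\Gamma_\cS\cong\Gamma_{2,2r-5}$ and $\dim\mathcal K_\cS=2r-4$. The full stabilizer $\widehat\Gamma$ of $\cS$ satisfies $\widehat\Gamma/\Gamma\cong\Sigma_3\times B$. Here $B$ permutes and reverses the loops, so $|B|=2^{r-4}(r-4)!$.

Let $Z=H_{2r-4}(\Gamma;M)$, the space of invariant top cycles on $\mathcal K_\cS$. Let $Z_0\subset Z$ consist of the cycles that are fixed by $B$ and by the transposition $(23)$, and whose sum over $\Sigma_3$ is zero.

\begin{lemma}\label{lem:count}
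We have $\dim Z_0=\big(\frac1{72|B|}+o(1)\big)\dim M$.
\end{lemma}
\begin{proof}
Let $\rho$ be the two-dimensional irreducible representation of $\Sigma_3$. Then $\dim Z_0=\dim H_{2r-4}(\widehat\Gamma;M\otimes\rho)$. By Lemma~\ref{lem:small}, this is $\chi(\widehat\Gamma;M\otimes\rho)+o(\dim M)$.

No element of $\widehat\Gamma$ maps to $-I$, since no element of $\Sigma_3$ acts by $-1$ on $H_1(b_1\cup b_2\cup b_3)$. So every nontrivial element of a cube stabilizer acts on $H$ as a non-scalar matrix. Applying Lemma~\ref{lem:char} to each chain group gives $\chi(\widehat\Gamma;M\otimes\rho)=(2\chi(\widehat\Gamma)+o(1))\dim M$. Finally $\chi(\Gamma)=1/24$ by \eqref{eq:ext}, and $\Gamma$ has index $6|B|$.
\end{proof}

A top cube of $\mathcal K_\cS$ is a pair $(G,\Phi)$ in which $G$ is trivalent and $\Phi$ is a maximal tree of the rank $2$ component $A$ of $G-\cS$. If $A$ has a separating edge $b$, then $(G,\Phi-b)$ lies in no other top cube of $\mathcal K_\cS$. So every $z\in Z$ vanishes on $(G,\Phi)$. Otherwise $A$ is a subdivided theta graph, and we call $(G,\Phi)$ a \emph{theta cube}.

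\begin{lemma}\label{lem:eval}
For each theta cube $c_0$, the space $Z'=\{z\in Z\mid z(c_0)=0\}$ is small.
\end{lemma}
\begin{proof}
Call a cube $c$ \emph{null} if $\{z(c)\mid z\in Z'\}$ is small. This property is $\Gamma$-invariant and there are finitely many orbits. So it suffices to show that all theta cubes are null.

The orbit of a theta cube is described by placing the legs and the two edges of $A-\Phi$, which we call gaps, along the three arcs of a theta graph. We may number the arcs so that the gaps lie on the first two. Moving a leg along its arc past a gap or past another leg changes $z(c)$ only by a sign. This is because the two cubes have a common facet that lies in no third theta cube.

Now fix all the legs but one. Let $c_1,c_2,c_3$ be the cubes around the facet in which that leg sits at a branch point, with the leg on the $i$th arc in $c_i$. Sliding the leg along each arc to the other branch point produces three further facets. They differ from one another by dragging the leg around the cycles of the theta graph. So the cycle conditions at the two branch points take the form
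$$\sum_i\pm z(c_i)=0,\qquad\sum_i\pm g_i\,z(c_i)=0,$$
where $g_i^{-1}g_j$ is a nontrivial transvection for $i\neq j$. If $z(c_1)=0$, then $z(c_2)=\pm z(c_3)$ lies in $\ker(g_2^{-1}g_3\pm1)$, which is small. The same holds with the indices permuted. Hence if one $c_i$ is null, all three are. These moves connect all orbits of theta cubes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:higher} for $r\geq5$]
For $i=1,2$, collapse $b_i$ to obtain a splitting $\cS_i$. It has one vertex, of rank $2$, and $r-2$ loops. Put $\Gamma_i=\Gamma_{\cS_i}\cong\Gamma_{2,2r-4}$. Then $\Gamma\subset\Gamma_i$ and $\mathcal K_\cS\subset\mathcal K_{\cS_i}$. By Lemma~\ref{lem:small}, $H_{2r-4}(\Gamma_i;M)$ is small. So for $z$ in a subspace of small codimension in $Z_0$, we can choose $\Gamma_i$-invariant chains $w_i$ on $\mathcal K_{\cS_i}$, depending linearly on $z$, with
$$\partial w_i=\sum_{h\in\Gamma_i/\Gamma}hz .$$
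Then
$$\Theta(z)=\sum_{g\in\Out(F_r)/\Gamma_1}gw_1-\sum_{g\in\Out(F_r)/\Gamma_2}gw_2$$
is an invariant cycle on $\mathcal K_r$ of degree $2r-3$. There are no boundaries in this degree. By Theorem~\ref{thm:ckv} and Lemma~\ref{lem:count}, it remains to show that $\ker\Theta$ is small. We do this by computing one coefficient.

Suppose $gw_i$ is nonzero on a top cube $(G,T)$. Then $g\cS_i$ is defined by all the edges of $G-T$ except two, say $e$ and $e'$. Put $A=T\cup e\cup e'$. If $A$ has a separating edge $b$, then $(G,T-b)$ lies in only one top cube of $g\mathcal K_{\cS_i}$, so
\begin{equation}\label{eq:coefficient}
(gw_i)(G,T)=\pm\sum_{h\in g\Gamma_i/\Gamma}(hz)(G,T-b).
\end{equation}
The sign is the incidence number of the two cubes. For a term on the right to be nonzero, $hb_i$ must be a separating edge of $A$ outside $T-b$, so $hb_i=b$. Moreover $A-b$ must consist of an isolated vertex and a subdivided theta graph.

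Thus in every case $A$ is a subdivided theta graph with at most one pendant edge. The fundamental cycles of $e$ and $e'$ therefore share an edge and cover at least $2r-3$ of the $2r-2$ vertices. So their lengths add up to at least $2r-1$.

For $r=5$, take the following graph $G$, in which $T$ is solid.
\begin{center}
\begin{tikzpicture}[scale=1.1,every node/.style={circle,draw,inner sep=1.5pt}]
\node(1) at (0,.7){1};\node(2) at (0,-.7){2};\node(3) at (1,0){3};
\node(4) at (2,0){4};\node(5) at (3.3,0){5};\node(6) at (4.3,-.7){6};
\node(7) at (4.3,.7){7};\node(8) at (5.3,0){8};
\draw[thick] (1)--(3) (2)--(3) (3)--(4) (4)--(5) (5)--(6) (5)--(7) (7)--(8);
\draw[dashed] (1)--(2) (2)--(6) (6)--(8) (1) to[bend left] (4) (7) to[bend left=50] (8);
\end{tikzpicture}
\end{center}
The tree edges are $13,23,34,45,56,57,78$. The other edges are $12,14,26,68$ and a second copy of $78$. For $r>5$, insert $r-5$ bigons in a row into the edge $45$, and put all the new edges in $T$ except one side of each bigon.

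The fundamental cycles of $26,68,12,14$ have lengths $2r-5,4,3,3$, and all others have length $2$. So the only possible pair $\{e,e'\}$ is $\{26,68\}$. For this pair, $A$ is a subdivided theta graph with pendant edge $b=13$. Mark $G$ so that $\cS$ is defined by $b_1=13$, $b_2=12$, $b_3=14$ and the $r-4$ bigon edges outside $T$. Then $c_0=(G,T-b)$ is a theta cube of $\mathcal K_\cS$.

By \eqref{eq:coefficient}, the translates of $w_i$ contribute the sum of $(hz)(c_0)$ over those $h\in\Sigma_3\times B$ with $hb_i=b_1$. For $i=1$ this sum is $2|B|\,z(c_0)$. For $i=2$ it is $|B|$ times the sum of the other two $\Sigma_3$-translates of $z$, evaluated at $c_0$. That equals $-|B|\,z(c_0)$. Hence
$$\Theta(z)(G,T)=\pm3|B|\,z(c_0).$$
By Lemma~\ref{lem:eval}, $\ker\Theta$ is small.
\end{proof}

\section{Calculations in low degree}
The numbers $f_1,\dots,f_{11}$ are $0,0,0,1,1,2,2,4,5,8,9$. Theorem~\ref{thm:rank3} gives the following decompositions.
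\begin{center}
\begin{tabular}{|c|l|}
\hline
$d$&$\mathsf A^3_d$\\ \hline
5&$0$\\ \hline
7&$[21]$\\ \hline
9&$[41]\oplus[32]$\\ \hline
11&$[7]\oplus2[61]\oplus2[52]\oplus[51^2]\oplus[43]\oplus[421]\oplus[3^21]$\\ \hline
13&$[9]\oplus4[81]\oplus3[72]\oplus2[71^2]\oplus2[63]\oplus2[621]\oplus[54]\oplus2[531]\oplus[432]$\\ \hline
\end{tabular}
\end{center}
The rows with $d\leq11$ agree with the table of rank $3$ computer calculations in \cite{Conant}, which our proofs do not use. They test two of the three exceptional terms: $\eta_{2,0}$ removes $[31^2]$ from degree $9$, and $\eta_{3,2}$ supplies the second copy of $[52]$ in degree $11$.

\end{document}
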